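# Model-free asynchronous coordination of passive agents with a dwell-time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the event-based coordination of heterogeneous nonlinear passive agents. De Persis and Postoyan proved convergence with a dwell-time under two restrictions: neighbours run synchronized clocks, and the dissipation of each agent dominates the square of its output by a known factor. We give a triggering rule which needs neither and whose parameters are arbitrary. It ensures global convergence without Zeno behaviour for all the agents they consider, and for suitable lossless ones. It has a uniform semiglobal dwell-time when the domination holds near the origin. If a sampled damping term of any positive gain is added, analyticity near the origin can replace domination altogether. We also prove that the original algorithm tolerates unsynchronized clocks, which answers a question of its authors, and we obtain exact convergence under time-triggered sampling. Two counterexamples delimit the results.

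## I. Introduction

Networks of vehicles, robots and electrical devices are coordinated by digital controllers, which update their outputs only at isolated instants. Event-based control selects these instants from local measurements; see [3] for a survey. To be implementable, it must separate the updates of each controller by a positive dwell-time. This is hard to reconcile with exact convergence when the continuous-time design rests on passivity [2], because the Lyapunov function is then weak and may leave no margin for the sampling error.

De Persis and Postoyan [1] solved this problem for strictly passive nonlinear agents by adding a clock-dependent term to the physical energy. Their Theorem 1 has two restrictions. First, the two agents on an edge must hold identical clocks and opposite samples. Robustness to a mismatch is stated there as an open problem. Second, the dissipation rate of each agent must dominate its squared output, globally and with a known constant. This excludes quadratic or cubic drag, as well as lossless agents.

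Asynchrony has since been handled for integrators in [4] and within a general nonlinear framework in [5]. The latter again starts from a known dissipation inequality which dominates the growth rate of the sampling errors. Estimates of the passivity lost by sampling [6], [7] postulate a finite gain from the input to the derivative of the output. Without hypotheses of this kind, the general emulation theory gives only practical stability [8]. Exact convergence is recovered in [9], [10] by solving implicit equations which involve the model and the full state.

In this paper, we remove both restrictions with a rule that uses no model. Each controller owns a finite energy budget, pays for its sampling error from it, and samples faster as the budget shrinks. The budget bounds the state a priori. We then prove that it stays away from zero, which yields the dwell-time. The main step is an $L^2$ bound on the derivative of the output of an analytic system in terms of the output itself. To our knowledge, exact convergence with a dwell-time was not previously available for such agents without either a domination hypothesis or a model-based redesign.

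Several ingredients have precedents. The split of the Lyapunov function into physical and cyber parts comes from [1]. Dynamic triggering variables appear in [11], on-line energy accounting in [12], and adaptively decreasing sampling periods in [13]. That a sampled spring generates energy which damping must absorb is known from haptics [14]. Chains of ideals of Lie derivatives were used in [15] to bound the oscillation of trajectories.

Section II contains preliminaries and Section III states the problem. Event-triggered and time-triggered controllers are treated in Sections IV and V. Section VI presents the counterexamples, Section VII the proofs of the theorems, and Section VIII the conclusions.

## II. Preliminaries

We write $|\cdot|$ for the Euclidean norm and its induced matrix norm, $|x|_{\mathcal T}$ for the distance from $x$ to a set $\mathcal T$, and $\|\cdot\|_I$ for the norm of $L^2(I)$. Hybrid systems are written as in [16]. We index their solutions by ordinary time, take them right-continuous, and execute simultaneous events together.

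**Definition 1.** Let $f(v,u)$ and $g(v)$ be locally Lipschitz. Set
$$g_0(v,u):=g(v),\qquad g_{k+1}:=\frac{\partial g_k}{\partial v}\,f .$$
The pair $(f,g)$ is of *finite type* if there are an integer $m\ge1$, a constant $\kappa\ge1$ and a neighbourhood of $(v,u)=(0,0)$ on which $g_0,\dots,g_{m-1}$ are continuously differentiable and
$$|g_m|\le\kappa\sum_{k<m}|g_k|. \tag{1}$$

**Lemma 1.** If $f$ and $g$ are real-analytic near the origin, then $(f,g)$ is of finite type. □

*Proof.* The ring of germs of real-analytic functions at a point is Noetherian [17]. Let $\mathcal J_k$ be the ideal generated by the components of $g_0,\dots,g_k$ at the origin. Then $\mathcal J_m=\mathcal J_{m-1}$ for some $m\ge1$. Each component of $g_m$ is thus a combination of those of $g_0,\dots,g_{m-1}$ with analytic, hence locally bounded, coefficients. ∎

Analyticity is not necessary. If $g(v)=v$ and $f$ is continuously differentiable, then $g_2=(\partial f/\partial v)g_1$ and (1) holds with $m=2$. This covers the quadratic drag $f(v,u)=-|v|v+u$.

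## III. Problem statement

Consider $N$ agents on a connected undirected graph with $M$ edges:
$$\dot p_i=y_i,\qquad \dot v_i=f_i(v_i,u_i),\qquad y_i=h_i(v_i). \tag{2}$$
Here $p_i,u_i,y_i\in\mathbb R^{n_p}$, the maps $f_i,h_i$ are locally Lipschitz, and $h_i(0)=0$. Symbols without an index denote stacked vectors.

**Assumption 1.** For each $i$ there are a continuously differentiable, radially unbounded $S_i\ge0$ and a continuous $\rho_i\ge0$ such that, for all $v_i,u_i$,
$$\langle\nabla S_i(v_i),f_i(v_i,u_i)\rangle\le-\rho_i(v_i)+u_i^{\rm T}h_i(v_i).$$

Orient the edges, and let $D$ be the Kronecker product of the incidence matrix with the identity of size $n_p$. The relative distances are $z=D^{\rm T}p$. Each edge $\ell$ carries a twice continuously differentiable, radially unbounded potential $P_\ell\ge0$ with nonempty compact zero set $\mathcal A_\ell$. Put
$$P(z):=\sum_\ell P_\ell(z_\ell),\qquad \mathcal A:=\prod_\ell\mathcal A_\ell,\qquad \bar u(z):=-D\nabla P(z).$$
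The map $\bar u$ is the control law of [2], and it vanishes on $\mathcal A$. The goal is to make $x:=(z,v)$ approach $\mathcal T:=\mathcal A\times\{0\}$.

The inputs are produced by sample-and-hold devices, which we call *channels*. Channel $c$ holds a vector $\hat w_c$, and $u=B\hat w$. With $\eta:=B^{\rm T}y$, we consider two architectures.

- *Node channels.* There is one channel per agent, with $B$ the identity, $\eta_i=y_i$ and $\bar w_i:=\bar u_i(z)$. Each agent acts on its own.
- *Edge channels.* There is one channel per edge, with $B=D$, $\eta_\ell=\dot z_\ell$ and $\bar w_\ell:=-\nabla P_\ell(z_\ell)$. The two endpoints share the channel, as in [1], and only relative quantities are used.

In both cases $B\bar w=\bar u$, and $|\dot z|$ is bounded by a constant times $|\eta|$. The signal to be sampled is
$$w_c(x):=\bar w_c(z)-\beta_c\eta_c,\qquad \beta_c\ge0.$$
The choice $\beta_c=0$ gives the control law of [1].

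In terms of the sampling errors $e_c:=\hat w_c-w_c(x)$, the closed loop is
$$\dot z=D^{\rm T}h(v),\qquad \dot v=f\big(v,B(w(x)+e)\big), \tag{3}$$
which we abbreviate as $\dot x=F(x,e)$. Throughout, $z$ lies in the range of $D^{\rm T}$. Define
$$H(x):=\sum_iS_i(v_i)+P(z),\qquad W(v):=\sum_i\rho_i(v_i)+\sum_c\beta_c|\eta_c|^2 .$$
Since $\dot P=-\bar u^{\rm T}y=-\bar w^{\rm T}\eta$ and $u^{\rm T}y=\hat w^{\rm T}\eta$, Assumption 1 gives
$$\dot H\le-W+\sum_c e_c^{\rm T}\eta_c. \tag{4}$$

The next assumption is the one under which LaSalle's principle validates the continuous-time design.

**Assumption 2.** Every bounded solution of $\dot x=F(x,0)$, defined on $\mathbb R$ and along which $W\equiv0$, lies in $\mathcal T$. □

**Remark 1.** In [1], each $\rho_i$ is positive definite, $f_i(0,u_i)=0$ implies $u_i=0$, and $\bar u(z)=0$ implies $z\in\mathcal A$. Assumption 2 then holds for all $\beta_c\ge0$, since $W\equiv0$ gives successively $v\equiv0$, $\bar u(z)\equiv0$ and $z\in\mathcal A$. Under the same condition on $\bar u$, it also holds for lossless double integrators with node channels and $\beta_i>0$. □

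The last assumption is needed only for the dwell-time, and it concerns only a neighbourhood of the origin. Let $\mathcal I_c$ be the set of one or two agents on which channel $c$ acts.

**Assumption 3.** Each channel $c$ satisfies one of the following.

(a) $\beta_c=0$, and for each $i\in\mathcal I_c$ there is a constant $C_i$ such that $|h_i|^2\le C_i\rho_i$ near $v_i=0$.

(b) $\beta_c>0$, and the pair $\big((f_i)_{i\in\mathcal I_c},\eta_c\big)$ is of finite type. □

By Lemma 1, item (b) holds for any $\beta_c>0$ when $f_i,h_i$, $i\in\mathcal I_c$, are analytic near the origin.

## IV. Event-triggered control

### A. Triggering conditions and hybrid model

Each channel picks arbitrary constants $T_c,\gamma_c>0$ and runs a timer $\tau_c$ and a budget $\phi_c$:
$$
\begin{aligned}
&\dot{\hat w}_c=0,\quad \dot\tau_c=1,\quad \dot\phi_c=-\gamma_c|e_c|\big(|e_c|+|\eta_c|\big)&&\text{when }\tau_c\le T_c\phi_c^2,\\
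&\hat w_c^+=w_c(x),\quad \tau_c^+=0,\quad \phi_c^+=\phi_c&&\text{when }\tau_c=T_c\phi_c^2 .
\end{aligned}\tag{5}
$$
Initially $\phi_c=1$, while $\tau_c\in[0,T_c]$ and $\hat w_c$ are arbitrary. No relation between different channels is imposed. The rule involves no dissipation constant, no Lipschitz constant and no bound on the initial state.

### B. Main result

**Theorem 1.** Consider (2), (5) with either architecture, and let Assumptions 1 and 2 hold.

(i) Every maximal solution is defined for all $t\ge0$, and $(z,v)$ approaches $\mathcal A\times\{0\}$.

(ii) For each $\Delta>0$ there is $\delta>0$ such that, whenever $|(x,\hat w)(0)|\le\Delta$, successive events of any channel satisfy
$$t_{k+1}-t_k\ge\frac{\delta}{(1+t_k)^2}.$$

(iii) If Assumption 3 also holds, then $\delta$ can be chosen so that $t_{k+1}-t_k\ge\delta$. □

In case (iii), a network with $n_c$ channels has at most $n_c(1+L/\delta)$ events in any time interval of length $L$. This is the uniform semiglobal average dwell-time of [1].

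The hypotheses of [1, Theorem 1] imply Assumptions 1, 2 and 3(a). We therefore recover its conclusion with the same control law, and extend it in three directions.

- With node channels, no synchronization is required.
- With $\beta_c=0$, the domination of $|h_i|^2$ by $\rho_i$ is not needed for convergence. For the dwell-time it is needed only near the origin, with an unknown constant.
- With $\beta_c>0$ and analytic agents, it is not needed at all.

The price is that (5) monitors $\eta_c$ as well as $z$. Theorems 2 and 3 below include versions which use relative positions only.

### C. The clocks of [1] without synchronization

If edge $\ell$ has $z_\ell=z_{ij}:=p_j-p_i$, put $\psi_{ij}(s):=\nabla P_\ell(s)$ and $\psi_{ji}(s):=-\nabla P_\ell(-s)$. In the algorithm of [1], agent $i$ applies $u_i=\sum_{j\in\mathcal N_i}\psi_{ij}(\hat z_{ij})$, where $\mathcal N_i$ is its set of neighbours. For each $j\in\mathcal N_i$ it runs a clock $\theta_{ij}\in[a_{ij},b_{ij}]$, with $0\le a_{ij}<b_{ij}$ and $\sigma_{ij}>0$:
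$$\dot\theta_{ij}=-\frac{1+\theta_{ij}^2|\nabla\psi_{ij}(z_{ij})|^2}{\sigma_{ij}}. \tag{6}$$
The sample $\hat z_{ij}$ is held between events. When $\theta_{ij}=a_{ij}$, the pair $(\hat z_{ij},\theta_{ij})$ is reset to $(z_{ij},b_{ij})$.

**Theorem 2.** Let Assumptions 1 and 2 hold with $\beta=0$. Suppose that, for some $\kappa_0\in(0,1)$ and all $i$, $v_i$,
$$\frac12\sum_{j\in\mathcal N_i}(3\sigma_{ij}+\sigma_{ji})\,|h_i(v_i)|^2\le\kappa_0\rho_i(v_i). \tag{7}$$
The parameters and initial values of the clocks and samples may otherwise be unrelated. Then every maximal solution is defined for all $t\ge0$ and $x$ approaches $\mathcal T$. Each clock has a dwell-time which is uniform over bounded sets of initial conditions. □

The factor multiplying $|h_i|^2$ in (7) is at most $2|\mathcal N_i|\max_j\max\{\sigma_{ij},\sigma_{ji}\}$, which is the factor in [1, Theorem 1]. The synchronization assumption can thus be deleted from that theorem at no cost.

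## V. Time-triggered control

Now let each channel have its own sequence $0=t_0<t_1<\cdots$, tending to infinity, with $t_{k+1}-t_k\le T$. The value of $\hat w_c$ on $[0,t_1)$ is arbitrary. For $k\ge1$ and $t\in[t_k,t_{k+1})$,
$$\hat w_c(t)=\bar w_c(z(t_k))-\beta_c\hat\eta_{c,k}, \tag{8}$$
where $\hat\eta_{c,k}$ is either $\eta_c(t_k)$ or the mean of $\eta_c$ over $[t_{k-1},t_k]$. For an edge channel this mean is a difference quotient of $z_\ell$, so sampled relative positions suffice.

**Theorem 3.** Let Assumptions 1–3 hold. For each $\Delta>0$ there is $T^*>0$ such that, if $T\le T^*$ and $|(x,\hat w)(0)|\le\Delta$, the solution of (2), (8) is defined for all $t\ge0$ and $x$ approaches $\mathcal T$. □

The case $N=1$ is of separate interest. Take a passive, zero-state observable system with a radially unbounded storage function, analytic near the origin. For $\beta>0$ and sufficiently fast sampling, the plain feedback $u=-\beta y(t_k)$ drives any given ball of initial states exactly to the origin. Neither local exponential stability nor homogeneity is assumed.

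## VI. Counterexamples

We first show that the damping term in Assumption 3(b) cannot be omitted.

**Proposition 1.** Consider two scalar agents with $\dot v_i=-v_i^3+u_i$ and $y_i=v_i$. Let $z=p_2-p_1$, and let $u_1=-u_2=z(t_k)$ on $[t_k,t_{k+1})$. Suppose that the events have an average dwell-time and that $t_{k+1}-t_k\le\bar T$ for some $\bar T$. If $(z,\dot z)(t_0)\ne0$, then $(z,v)$ does not converge to zero. □

*Proof.* With $\nu:=\dot z$ and $a:=v_1^2+v_1v_2+v_2^2$, we have
$$\dot\nu=-2z(t_k)-a(t)\nu .$$
Put $Q:=2z^2+\nu^2$. If $Q(t_{k+1})=0$, then on $[t_k,t_{k+1}]$
$$\nu(t)=2z(t_k)\int_t^{t_{k+1}}\exp\Big(\int_t^s a\Big)ds .$$
Hence $0=z(t_{k+1})$ is a positive multiple of $z(t_k)$, and so $Q(t_k)=0$. It follows that $Q(t_k)>0$ for all $k$.

By the average dwell-time, there is $n$ with $t_{k+n}-t_k\ge2\bar T$ for all $k$. The vector of $n$ consecutive gaps therefore lies in the compact set
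$$\Big\{s\in[0,\bar T]^n:\ \sum_j s_j\ge2\bar T\Big\},$$
whose elements have at least two nonzero entries.

Consider first $a\equiv0$. A gap of length $s$ maps $(z,\nu)$ to $(z+s\nu-s^2z,\ \nu-2sz)$ and increases $Q$ by twice the squared increment of $z$. Suppose that $Q$ increases on neither of the first two nonzero gaps $s,s'$. Then $\nu=sz$ and $-sz=s'z$, so $z=\nu=0$. By compactness, each block of $n$ gaps multiplies $Q$ by at least $1+2\mu$, for some fixed $\mu>0$.

If $v\to0$, then $a\to0$. By Gronwall's inequality, the transition matrices of the blocks then differ from those for $a\equiv0$ by a quantity tending to zero. Thus $Q(t_{k+n})\ge(1+\mu)Q(t_k)$ for large $k$, and $Q$ is unbounded. ∎

These agents meet every hypothesis of [1, Theorem 1] except domination, and no tuning of the clocks in [1] coordinates them. Theorem 1 coordinates them with $\beta=0$, necessarily without a dwell-time, and with a dwell-time for every $\beta>0$.

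Next, analyticity cannot be weakened to smoothness in Theorem 3.

**Proposition 2.** There is a $C^\infty$ strictly passive agent, with $f(0,u)=0$ only for $u=0$, which has the following property. For every large integer $m$, the feedback $u=-y(t_k)$ with $t_k=k\pi/m$ has a nonzero periodic solution, and these solutions tend to the origin as $m\to\infty$. □

*Proof.* Let $\chi\ge0$ be smooth, positive exactly on $(1/2,4)$, and equal to $1$ on $[1,2]$. Let $\chi_0\ge0$ be smooth and positive exactly on $(1/2,\infty)$. For $m\ge1$ put
$$\epsilon_m=e^{-m^2},\quad T_m=\frac\pi m,\quad \mu_m=\frac{\epsilon_m}{\sqrt2\,(1-\tanh(T_m/2))},\quad c_m=\frac{\sqrt2\,\epsilon_m\mu_m}{\pi}.$$
The state is $v=(q,s)\in\mathbb R^2\times\mathbb R$, with $q=\sqrt{2r}\,(\cos\vartheta,\sin\vartheta)$. Define
$$g=\sum_{m\ge1}\epsilon_m\chi(4^mr)\cos m\vartheta,\qquad \varrho=\chi_0(r)+\sum_{m\ge1}c_m\chi(4^mr),$$
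$$\dot\vartheta=1,\qquad \dot r=-\varrho+gu,\qquad \dot s=-s+u,\qquad y=s+g .$$
In Cartesian coordinates, the $m$-th terms of these sums, also after division by $r$, have $C^k$ norm at most $C_k^me^{-m^2}$. The system is therefore smooth, and $f(0,u)=(0,u)$. The storage function $r+s^2/2$ has derivative $-\varrho-s^2+uy$, and $\varrho+s^2$ is positive definite.

For $r\in[4^{-m},2\cdot4^{-m}]$ we have $g=\epsilon_m\cos m\vartheta$ and $\varrho=c_m$. Start from
$$r=\tfrac32\,4^{-m},\qquad m\vartheta=\pi/4,\qquad s=\mu_m\tanh(T_m/2),$$
and apply $u=-(-1)^k\mu_m$ on $[t_k,t_{k+1})$. As long as $r$ stays in the above interval, direct integration gives
$$s(t_k)=(-1)^ks(0),\qquad y(t_k)=(-1)^k\mu_m,\qquad \int_{t_k}^{t_{k+1}}gu\,dt=\frac{\sqrt2\,\epsilon_m\mu_m}{m}=c_mT_m .$$
Hence $u=-y(t_k)$ and $r(t_{k+1})=r(t_k)$. The oscillation of $r$ is $O(\epsilon_m^2)$, so $r$ does stay in the interval for large $m$. The solution has period $2\pi$. ∎

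Take two copies of this agent with equal initial states and equal sampling instants, $P(z)=z^2/2$, and node channels with $\beta_i=1$. Then $z\equiv0$, and the conclusion of Theorem 3 fails although Assumptions 1 and 2 hold.

## VII. Proofs of the theorems

Subsections A–E prove Theorem 1. We fix $\Delta$ and a solution with $|(x,\hat w)(0)|\le\Delta$. The letter $C$ denotes constants which depend only on $\Delta$, the network and the design parameters.

### A. Lyapunov analysis

Each $\phi_c$ is continuous and nonincreasing. It is also positive: at a first zero, which would be reached by flowing, we would have $\tau_c>0=T_c\phi_c^2$, contrary to (5). Let
$$U:=H(x)+\sum_c\frac{\phi_c}{\gamma_c}.$$
This function is unchanged at events. On flows, (4) and (5) give $\dot U\le-W-|e|^2$. Hence
$$H(x(t))+\int_0^t\big(W+|e|^2\big)\le U(0)\le C. \tag{9}$$
Since $H$ is radially unbounded, $|x|\le C$. Each $\hat w_c$ equals its initial value or a past value of $w_c(x)$, so $|\hat w|,|e|\le C$. It follows that $t\mapsto w_c(x(t))$ is Lipschitz, with $|\dot w_c|\le C$ almost everywhere.

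### B. Inter-event times and completeness

Fix a channel and drop its index. Let $t_1<t_2<\cdots$ be its events, and put $\phi_k:=\phi(t_k)$. For the first event, $t_1\le T\phi_1^2\le T\phi_1$ and $1-\phi_1\le Ct_1$. Therefore $1/\phi_1\le C$.

The interval $I_k:=[t_k,t_{k+1}]$ has length
$$L_k=T\phi_{k+1}^2\le T. \tag{10}$$
On it, $e$ starts from zero and $\dot e=-\dot w$. The Cauchy–Schwarz inequality gives $\|e\|_{I_k}\le L_k\|\dot w\|_{I_k}$, whence
$$\phi_k-\phi_{k+1}\le\gamma\big(\|e\|_{I_k}^2+\|e\|_{I_k}\|\eta\|_{I_k}\big)\le\gamma(T+1)L_k\int_{I_k}\big(|\dot w|^2+|\eta|^2\big).$$
Divide by $\phi_k\phi_{k+1}\ge L_k/T$ and sum over $k$. This yields
$$\frac1{\phi_k}\le C\Big(1+\int_0^{t_k}\big(|\dot w|^2+|\eta|^2\big)\Big). \tag{11}$$
The integrand is bounded and $t_{k+1}\le t_k+T$, so (10) and (11) prove item (ii).

In particular, events do not accumulate in finite time. As $x$, $\hat w$ and $\dot p$ are bounded, maximal solutions are defined on $[0,\infty)$.

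### C. A uniform invariance principle

Call $(x,e)$ an *$R$-trajectory* on $I=[0,t^*]$ or $I=[0,\infty)$ if $e$ is measurable, $x$ solves (3), and
$$|x|\le R,\qquad |e|\le R,\qquad \int_I\big(W+|e|^2\big)\le R .$$
The next lemma is a uniform form of the classical argument by limiting equations [18].

**Lemma 2.** Let Assumption 2 hold. For all $R,\varepsilon>0$ there is $n$ such that, along any $R$-trajectory, the set $\{t:|x(t)|_{\mathcal T}\ge\varepsilon\}$ is covered by at most $n$ intervals $[k,k+1]$ with $k$ an integer. □

*Proof.* We claim that there is an integer $L\ge1$ such that, for every $R$-trajectory,
$$[t-L,t+L]\subset I\ \text{ and }\ \int_{t-L}^{t+L}\big(W+|e|^2\big)\le\frac1L\quad\Longrightarrow\quad|x(t)|_{\mathcal T}<\varepsilon .$$
Otherwise, shifting time gives solutions $(x_L,e_L)$ of (3) on $[-L,L]$ with integral at most $1/L$ and $|x_L(0)|_{\mathcal T}\ge\varepsilon$. The $x_L$ are uniformly bounded and uniformly Lipschitz. A subsequence thus converges locally uniformly to a bounded function $x_\infty$ on $\mathbb R$.

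Since $e_L\to0$ in $L^2$ and $F$ is locally Lipschitz, $x_\infty$ solves $\dot x=F(x,0)$. Moreover $W\equiv0$ along $x_\infty$, and $|x_\infty(0)|_{\mathcal T}\ge\varepsilon$. This contradicts Assumption 2 and proves the claim.

Now suppose that $[k,k+1]$, $k\geq 0$, contains a time of $I$ at which $|x|_{\mathcal T}\ge\varepsilon$. Either $[k-L,k+L+1]\not\subset I$, which happens for at most $2L+1$ such $k$, or the integral over that interval exceeds $1/L$, which happens for at most $(2L+1)LR$ values of $k$. ∎

By (9), our solution is an $R$-trajectory on $[0,\infty)$, with $R$ depending only on $\Delta$. Lemma 2 gives $|x(t)|_{\mathcal T}\to0$, which proves item (i).

### D. A derivative estimate

The following inequality is of Landau–Kolmogorov type. What matters is that its constant does not depend on the length of the interval.

**Lemma 3.** Let $(f,g)$ be of finite type. There is $\varepsilon_0>0$ such that, for each $R>0$, the following holds with some constant $K$. On a compact interval $I$, let $u$ be measurable with $|u|\le R$, let $\bar u$ be Lipschitz, and let $\dot v=f(v,u)$ with $|(v,\bar u)|\le\varepsilon_0$. Then
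$$\Big\|\frac{d}{dt}g(v)\Big\|_I\le K\big(1+\|g(v)\|_I+\|u-\bar u\|_I+\|\dot{\bar u}\|_I\big).$$

*Proof.* Choose $\varepsilon_0$ so that the closed ball of that radius lies in the neighbourhood of Definition 1. Put $\xi_k:=g_k(v,\bar u)$ and $a_k:=\|\xi_k\|_I$ for $0\le k\le m$. For $k<m$,
$$\dot\xi_k=\xi_{k+1}+d_k,\qquad d_k:=\frac{\partial g_k}{\partial v}(v,\bar u)\big(f(v,u)-f(v,\bar u)\big)+\frac{\partial g_k}{\partial u}(v,\bar u)\,\dot{\bar u}.$$
Let $b:=K_0(1+\|u-\bar u\|_I+\|\dot{\bar u}\|_I)$. If $K_0$ is large enough, depending only on $f$, $g$ and $R$, then $\|d_k\|_I\le b$ for $k<m$, and $2|\xi_j||\xi_k|\le b^2$ on $I$ for $j,k\le m$.

For $1\le k\le m-1$,
$$\frac d{dt}\big(\xi_{k-1}^{\rm T}\xi_k\big)=|\xi_k|^2+d_{k-1}^{\rm T}\xi_k+\xi_{k-1}^{\rm T}\xi_{k+1}+\xi_{k-1}^{\rm T}d_k .$$
Integrating over $I$ gives
$$a_k^2\le b^2+ba_k+a_{k-1}a_{k+1}+ba_{k-1}.$$
Since $ba_k\le(a_k^2+b^2)/2$, we obtain $a_k^2\le3b^2+2a_{k-1}a_{k+1}+2ba_{k-1}$. With $A_k:=\max\{a_k,b\}$, this inequality and (1) yield
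$$A_k^2\le7A_{k-1}A_{k+1}\quad(1\le k\le m-1),\qquad A_m\le\kappa\sum_{k<m}A_k. \tag{12}$$

Suppose that $A_1/A_0>7^{m-1}\kappa m$. By the first part of (12), each ratio $A_{k+1}/A_k$ is at least one seventh of the preceding one. Hence $A_k/A_{k-1}>\kappa m\ge1$ for $1\le k\le m$. The $A_k$ are then increasing, and
$$A_m>\kappa mA_{m-1}\ge\kappa\sum_{k<m}A_k,$$
which contradicts (12). Therefore
$$\|\dot\xi_0\|_I\le a_1+b\le2A_1\le2\cdot7^{m-1}\kappa m\,(a_0+b).\qquad ∎$$

### E. Dwell-time

**Lemma 4.** Let Assumptions 1–3 hold. For each $R$ there is $J$ such that every $R$-trajectory on $I$ satisfies
$$\int_I\Big(|\eta|^2+\sum_c\beta_c^2|\dot\eta_c|^2\Big)\le J .$$

*Proof.* It suffices to treat $I=[0,t^*]$ with a bound independent of $t^*$. Constants in this proof depend only on $R$ and the network. Since $\bar u$ is continuous and vanishes on the compact set $\mathcal A$, we can choose $\varepsilon>0$ so that $|x|_{\mathcal T}\le\varepsilon$ implies both of the following:

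- the inequalities of Assumption 3(a) hold for every channel of type (a);
- $|(v,\bar u(z))|\le\varepsilon_0$, where $\varepsilon_0$ is the smallest of the radii given by Lemma 3 for the channels of type (b).

Remove from $I$ the unit intervals, at most $n$ in number, supplied by Lemma 2. Their contribution is bounded, because $\eta$ is bounded and Lipschitz in time. What remains consists of at most $n+1$ intervals. On the closure $I'$ of any of them, $|x|_{\mathcal T}\le\varepsilon$.

On $I'$ we have $|\eta_c|^2\le CW$ for every $c$. This follows from the definition of $W$ if $\beta_c>0$, and from Assumption 3(a) otherwise. Thus $\|\eta\|_{I'}\le C$. Furthermore,
$$|u-\bar u(z)|\le C(|e|+|\eta|),\qquad \Big|\frac d{dt}\bar u(z)\Big|\le C|\dot z|\le C|\eta| ,$$
so both quantities are bounded in $L^2(I')$.

For each channel of type (b), apply Lemma 3 to the subsystem formed by the agents in $\mathcal I_c$, with output $\eta_c$. It gives $\|\dot\eta_c\|_{I'}\le C$. Summing over the intervals completes the proof. ∎

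Since $|\dot w_c|\le C|\eta|+\beta_c|\dot\eta_c|$, Lemma 4 bounds the integral in (11) uniformly in $k$. Hence $\phi_k\ge1/C$, and (10) proves item (iii). The proof of Theorem 1 is complete. ∎

### F. Proof of Theorem 2

Put $e_{ij}:=\psi_{ij}(\hat z_{ij})-\psi_{ij}(z_{ij})$. The network has the form (3) with node channels, $\beta=0$ and $e_i=\sum_je_{ij}$. Summing over ordered pairs of neighbours, define
$$V:=H+\frac14\sum_{(i,j)}\theta_{ij}|e_{ij}|^2 .$$
This function does not increase at events. On flows, $\dot e_{ij}=-\nabla\psi_{ij}(z_{ij})(y_j-y_i)$, so (6) and Young's inequality give
$$\frac14\frac d{dt}\big(\theta_{ij}|e_{ij}|^2\big)\le-\frac{|e_{ij}|^2}{4\sigma_{ij}}+\frac{\sigma_{ij}}4|y_j-y_i|^2\le-\frac{|e_{ij}|^2}{4\sigma_{ij}}+\frac{\sigma_{ij}}2\big(|y_i|^2+|y_j|^2\big).$$
For $\lambda\in(\kappa_0,1)$ we also have
$$e_{ij}^{\rm T}y_i\le\frac{\lambda|e_{ij}|^2}{4\sigma_{ij}}+\frac{\sigma_{ij}}\lambda|y_i|^2 .$$
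Add these estimates to (4). The total coefficient of $|y_i|^2$ is at most $\frac1{2\lambda}\sum_j(3\sigma_{ij}+\sigma_{ji})$. By (7),
$$\dot V\le-\Big(1-\frac{\kappa_0}\lambda\Big)W-\sum_{(i,j)}\frac{1-\lambda}{4\sigma_{ij}}|e_{ij}|^2 .$$

Consequently $x$, the samples $\hat z_{ij}$ and $\int(W+|e|^2)$ are bounded, uniformly over bounded sets of initial conditions. Then $|\dot\theta_{ij}|\le C$, so successive resets of $\theta_{ij}$ are at least $(b_{ij}-a_{ij})/C$ apart. Solutions are therefore defined on $[0,\infty)$, and Lemma 2 gives convergence. ∎

### G. Proof of Theorem 3

Let $T\le1$, and set
$$E(t):=\int_0^t\sum_c|e_c|\big(|e_c|+|\eta_c|\big).$$
Suppose that $E(t^*)\le1$, and write $I=[0,t^*]$. By (4),
$$H(x(t))+\int_0^t\big(W+|e|^2\big)\le H(x(0))+1\qquad(t\in I).$$
Thus $x$ is bounded on $I$, and by (8) so is $\hat w$. Hence $(x,e)$ is an $R$-trajectory on $I$, with $R$ independent of $t^*$, of $T$ and of the sampling sequences.

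Put $G:=|\eta|+\sum_c\beta_c|\dot\eta_c|$. Lemma 4 gives $\|G\|_I\le C$. For $t\ge2T$, all the data used in (8) belong to $[t-2T,t]$, so
$$|e_c(t)|\le C\int_{t-2T}^tG .$$
On $[0,2T]$ we use the bound $|e|\le C$. The Cauchy–Schwarz inequality and Fubini's theorem then give
$$\|e\|_I^2\le CT+CT^2\|G\|_I^2\le CT .$$
It follows that
$$E(t^*)\le\|e\|_I^2+\|e\|_I\|\eta\|_I\le C\sqrt T,$$
where $C$ is independent of $t^*$ and $T$.

Choose $T^*\le1$ with $C\sqrt{T^*}<1$. For $T\le T^*$, the continuous function $E$ can never reach $1$. The solution therefore exists for all $t\ge0$ and is an $R$-trajectory on $[0,\infty)$. Lemma 2 gives convergence. ∎

## VIII. Conclusions

Passive agents can be coordinated by a model-free event-triggered rule without synchronized clocks and without a known dissipation margin. Convergence holds whenever LaSalle's principle validates the continuous-time design. A uniform semiglobal dwell-time follows from either of two local properties: domination of the squared output, or finite type together with any amount of sampled damping.

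Three questions remain open. We do not know whether the event-triggered rule has a dwell-time for every smooth agent with $\beta_c>0$, since Proposition 2 rules out only the time-triggered statement. When domination fails, our dwell-time results use either the agent's own output or shared edge events, and the case of asynchronous agents with purely relative sensing is unresolved. Finally, the budgets in (5) are never replenished, so persistent measurement noise would call for a modified rule.
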